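\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.6cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\N}{\mathbb N}
\newcommand{\om}{\omega}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\cto}{\rightsquigarrow}
\newcommand{\ff}[2]{{#1}^{\underline{#2}}}

\title{Positive strict deformation quantization of state spaces of $C^*$-algebras, with an application to the Curie--Weiss model}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Landsman, Moretti and van de Ven quantized the polynomials on the state space of $M_k(\C)$ by permutation-invariant operators on $N$ sites, and left open whether this can be done by positive maps. We prove that the state space of every separable unital $C^*$-algebra has a positive strict deformation quantization. Separability cannot be omitted: the state space of a von Neumann algebra has one if and only if the algebra is the direct sum of a commutative algebra and a finite-dimensional one.

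For $M_k(\C)$ the maps are explicit. They satisfy the Dirac--Groenewold--Rieffel condition for all $C^1$ functions, with error $O(1/N)$ for $C^2$ functions, and their products have an expansion to all orders. We show that no positive quantization has error $o(1/N)$. We also show that the distance of our maps from the macroscopic averages is optimal up to a factor $9/2$, for all $k$ and $N$. As an application we obtain a rate for the classical limit of the Curie--Weiss ground state.
\end{abstract}

\tableofcontents

\section{Introduction}
Two questions about the classical limit of large quantum systems are studied here:
\begin{enumerate}
\item Can the state space of a single site be quantized by \emph{positive} maps, and how accurately?
\item For which single-site algebras, finite-dimensional or not, is this possible?
\end{enumerate}
Positivity is what distinguishes Berezin quantization of $\R^{2n}$ from Weyl quantization. A positive quantization assigns to each quantum state a probability measure on phase space before any limit is taken, and it is defined on all continuous functions.

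We first recall the setting. Let $B$ be a unital $C^*$-algebra and $S(B)$ its state space with the weak$^*$ topology. For $a\in B$ put $\hat a(\om)=\om(a)$. Let $A_N$ be the permutation-invariant part of the minimal tensor power $B^{\otimes N}$. It contains the averages
\[
a^{(N)}=\frac1N\sum_{i=1}^N a(i),
\]
where $a(i)$ denotes $a$ placed at site $i$. The algebras $C(S(B))$ and $B^{\otimes N}$ are the fibers, at $0$ and $1/N$, of a continuous bundle of $C^*$-algebras \cite{RW}, \cite[Theorem 8.4]{Lan}. Its continuous sections consist of a quasi-symmetric sequence $a_N\in A_N$ and the function $f(\om)=\lim_N\om^{\otimes N}(a_N)$. For such a section we write $a_N\cto f$. We need only the following properties of this bundle.
\begin{itemize}
\item[(B1)] The continuous sections form a unital $C^*$-algebra under pointwise operations and the supremum norm, and $a^{(N)}\cto\hat a$ for all $a\in B$.
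\item[(B2)] If $a_N\cto f$, then $\|a_N\|\to\|f\|_\infty$. If $a_N\in A_N$ and $\|a_N\|\to0$, then $a_N\cto0$.
\end{itemize}
The space $S(B)$ carries a Poisson bracket with $\{\hat a,\hat b\}=i\widehat{[a,b]}$, see \S\ref{sec:structures}. The following is Rieffel's notion \cite{Rie}, in the form used in \cite{LMV}.

\begin{definition}\label{def}
A {\bf strict deformation quantization} of $S(B)$ consists of a dense unital Poisson $*$-subalgebra $\tilde A_0\subset C(S(B))$ of smooth functions and unital $*$-preserving linear maps $Q_N:\tilde A_0\to A_N$ such that, for all $f,g\in\tilde A_0$, one has $Q_N(f)\cto f$ and the {\bf Dirac--Groenewold--Rieffel (DGR) condition} holds:
\begin{equation}\label{DGR}
\|E_N(f,g)\|\to0,\qquad E_N(f,g):=iN[Q_N(f),Q_N(g)]-Q_N(\{f,g\}).
\end{equation}
It is {\bf positive} if $f\ge0$ implies $Q_N(f)\ge0$.
\end{definition}

Positive quantization maps extend to completely positive contractions on $C(S(B))$, and we always use this extension. By (B1), a sequence of contractions that satisfies $Q_N(f)\cto f$ on a dense set does so for all continuous $f$.

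Landsman, Moretti and van de Ven \cite[Theorem 3.4]{LMV} constructed a strict deformation quantization of $X_k=S(M_k(\C))$, with the polynomials as $\tilde A_0$. Their maps are not positive. For $k=2$ they send $\hat\sigma_3^2$ to $(N(\sigma_3^{(N)})^2-1)/(N-1)$, which has a negative eigenvalue when $N$ is even. In a footnote to their introduction they report that they could not find positive maps. Later work compared their maps with the Berezin quantization of the boundary sphere of $X_2$ \cite{MV}, which involves only the symmetric subspace of $(\C^2)^{\otimes N}$, and replaced permutations by translations \cite{DV}. For positivity in Rieffel's deformations by actions of $\R^d$, see \cite{KNW}. We know of no earlier positive strict deformation quantization of $X_k$, or of $S(B)$ for general $B$.

Our main results are the following.
\begin{itemize}
\item Theorem \ref{thm:matrix} gives explicit positive maps on $C(X_k)$. They satisfy \eqref{DGR} for all $C^1$ functions, with error $O(1/N)$ for $C^2$ functions, and products are expanded to every order.
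\item Theorem \ref{thm:optimal} shows that no positive quantization improves the rate $1/N$. It also shows that the distance $k^2/(N+k^2)$ between our maps and the averages has the optimal order in both parameters.
\item Theorem \ref{thm:separable} gives a positive strict deformation quantization of $S(B)$ for every separable $B$.
\item Theorem \ref{thm:vN} determines the von Neumann algebras that have one. In particular $B(\ell^2)$ has none.
\end{itemize}

Theorem \ref{thm:matrix} combines two known ingredients. The measurement that underlies its maps is used in quantum tomography: one purifies the state and applies Hayashi's pure-state measurement \cite{PSTW}. The expansion of products of Toeplitz operators on projective space, with the remainder controlled by the next term, is due to Aschieri, Ruba and Solovej \cite{ARS}; earlier estimates on K\"ahler manifolds are in \cite{BMS,CP}. We include a proof of the form of this expansion that we need. Our contribution in \S\ref{sec:matrix} is to descend from projective space to a quantization of $X_k$. Precedents for the lower bounds are discussed in \S\ref{sec:optimal}. Section \ref{sec:CW} treats the Curie--Weiss model, and two technical lemmas are proved in the Appendix.

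\section{Structures on $S(B)$}\label{sec:structures}
\subsection{Smooth functions and Poisson structure}
Let $B^h$ be the self-adjoint part of $B$ and $V\subset B^h$ a real subspace. For $1\le j\le\infty$, let $C^j_V$ consist of the functions
\begin{equation}\label{cyl}
f=F(\hat a_1,\dots,\hat a_r),\qquad r\in\N,\quad a_i\in V,\quad F\in C^j(\R^r,\C).
\end{equation}
For $V=B^h$ we write $C^j(S(B))$. We call $f$ a {\bf polynomial} if $F$ can be taken to be one. The gradient
\[
\nabla f(\om)=\sum_i\partial_iF(\om(a_1),\dots,\om(a_r))\,a_i\ \in B/\C1
\]
depends only on $f$, because $(\om'-\om)(\nabla f(\om))$ is the derivative of $f$ at $\om$ in the direction of the state $\om'$. The Poisson bracket is
\begin{equation}\label{bracket}
\{f,g\}(\om)=i\,\om\big([\nabla f(\om),\nabla g(\om)]\big),
\end{equation}
see \cite{Bona,DW,BP}. For $B=M_k(\C)$ these are the smooth structure and the bracket of \cite[\S2.3]{LMV}. If $V$ is dense in $B^h$ and closed under $(a,b)\mapsto i[a,b]$, then $C^\infty_V$ is a Poisson algebra, and it is dense in $C(S(B))$ by the Stone--Weierstrass theorem.

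\subsection{Quantization without positivity}
If positivity is not required, polynomials can be quantized for every $B$. The commutator calculation behind this is standard in mean-field theory \cite{DW}.

\begin{lemma}\label{lem:W}
For every unital $C^*$-algebra $B$ there is a strict deformation quantization $(W_N)$ of $S(B)$ defined on all polynomials.
\end{lemma}
\begin{proof}
Choose a basis, containing $1$, of the real vector space of real polynomials. Write each basis element $p\neq1$ as a real linear combination of ordered products $\hat a_1\cdots\hat a_r$ with $a_i\in B^h$. Replace each $\hat a_i$ by $a_i^{(N)}$, and let $W_N(p)$ be the self-adjoint part of the result. Put $W_N(1)=1$ and extend linearly. Then $W_N(p)\cto p$ by (B1).

We have $iN[a^{(N)},b^{(N)}]=(i[a,b])^{(N)}$, and both the commutator and the Poisson bracket obey the Leibniz rule. Hence (B1) gives $iN[W_N(p),W_N(q)]\cto\{p,q\}$. Now \eqref{DGR} follows from (B2).
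\end{proof}

\section{Positive quantization of $S(M_k(\C))$}\label{sec:matrix}
In this section and the next, $B=M_k(\C)$ with $k\ge2$, and states are identified with density matrices. We put
\[
d=k^2,\qquad m=N+k^2,\qquad (m)_j=m(m+1)\cdots(m+j-1).
\]
Inner products are antilinear in the first variable.

\subsection{Quantization maps}
Regard $M_k(\C)$ as $\C^d$ with the Hilbert--Schmidt inner product, and let $dz$ be the invariant probability measure on its unit sphere $\Sigma$. The map $z\mapsto zz^*$ sends $\Sigma$ onto $X_k$. With $d_N=\binom{N+d-1}{N}$, define
\begin{equation}\label{Q}
Q_N(f)=d_N\int_\Sigma f(zz^*)\,(\tr z^*)^N\,z^{\otimes N}\,dz\ \in A_N,\qquad f\in C(X_k).
\end{equation}

Choose an orthonormal basis $b_1,\dots,b_{d-1}$ of the traceless hermitian matrices, and use $x_r=\hat b_r$ as coordinates on $X_k$. Put $\Gamma_{rs}(\om)=\om(b_sb_r)-\om(b_r)\om(b_s)$ and
\begin{equation}\label{Cj}
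C_j(f,g)=\sum\Gamma_{r_1s_1}\cdots\Gamma_{r_js_j}\,(\partial_{r_1}\cdots\partial_{r_j}f)\,(\partial_{s_1}\cdots\partial_{s_j}g),\qquad C_0(f,g)=fg.
\end{equation}
By \eqref{bracket},
\begin{equation}\label{C1}
C_1(f,g)-C_1(g,f)=i\{f,g\}.
\end{equation}
Finally, let $|f|_j^2=\max\big(\|C_j(f,\bar f)\|_\infty,\|C_j(\bar f,f)\|_\infty\big)$. The matrix $\Gamma$ satisfies $0\le\Gamma\le1$. So $|f|_j$ is at most the supremum over $X_k$ of the Euclidean norm of the tensor of $j$th derivatives of $f$.

\begin{theorem}\label{thm:matrix}
The maps \eqref{Q} form a positive strict deformation quantization of $X_k$ with $\tilde A_0=C^\infty(X_k)$. They are $U(k)$-equivariant, they map $C(X_k)$ onto $A_N$, and they have the following properties for every $N$.
\begin{itemize}
\item[\bf(a)] For $a\in M_k(\C)$ one has $Q_N(\hat a)=\big(Na^{(N)}+k\tr(a)1\big)/m$.
\item[\bf(b)] For $J\ge1$ and $f,g\in C^J(X_k)$,
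\begin{equation}\label{expansion}
\Big\|Q_N(f)Q_N(g)-\sum_{j=0}^{J-1}\frac{(-1)^j}{j!\,(m)_j}Q_N(C_j(f,g))\Big\|\le\frac{|f|_J\,|g|_J}{J!\,(m)_J}.
\end{equation}
\item[\bf(c)] For $f,g\in C^2(X_k)$,
\begin{equation}\label{rate}
\|E_N(f,g)\|\le\frac{k^2\|\{f,g\}\|_\infty+|f|_2\,|g|_2}{N+k^2}.
\end{equation}
\end{itemize}
Moreover, \eqref{DGR} holds for all $f,g\in C^1(X_k)$.
\end{theorem}

\subsection{Proof of Theorem \ref{thm:matrix}}
\emph{Positivity.} As a Hilbert space, $A_N$ is $\mathrm{Sym}^N(\C^d)$, which has dimension $d_N$. For $F\in C(\Sigma)$ consider the Toeplitz operator on this space,
\[
T(F)=d_N\int_\Sigma F(z)\,|z^{\otimes N}\rangle\langle z^{\otimes N}|\,dz.
\]
The map $T$ is positive, and $T(1)=1$ by Schur's lemma.

Let $F(z)=f(zz^*)$. Then $F(zu)=F(z)$ for $u\in U(k)$, so $T(F)$ commutes with right multiplication by $u^{\otimes N}$. These elements span $A_N$, so $T(F)\xi=(T(F)1)\xi$ for all $\xi\in A_N$. Since $T(F)1=Q_N(f)$, we obtain
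\begin{equation}\label{left}
T(F)=\mathsf L_{Q_N(f)},
\end{equation}
where $\mathsf L_\xi$ is left multiplication by $\xi$. The map $\mathsf L$ is a faithful $*$-representation of $A_N$, so it preserves norms and reflects positivity. Thus $Q_N$ is positive and unital. Equivariance follows from the substitution $z\mapsto uzu^*$ in \eqref{Q}.

\medskip\noindent\emph{Surjectivity.} Suppose $\xi\in A_N$ satisfies $\Tr(\mathsf L_\xi\mathsf L_{Q_N(f)})=0$ for all $f$. By \eqref{left},
\[
\int_\Sigma f(zz^*)\tr\big(\xi\,(zz^*)^{\otimes N}\big)\,dz=0\qquad\text{for all } f.
\]
Hence $\tr(\xi\rho^{\otimes N})=0$ for every density matrix $\rho$. The $\rho^{\otimes N}$ span $A_N$, so $\xi=0$. As the pairing $\Tr(\mathsf L_\xi\mathsf L_\eta)$ is nondegenerate, $Q_N$ is onto.

\medskip\noindent\emph{Proof of (a).} Let $P_N$ be the symmetrizer on $(\C^d)^{\otimes N}$, and let $\tau_i$ exchange the factors $i$ and $N+1$. Then
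\[
d_N\int_\Sigma(|z\rangle\langle z|)^{\otimes(N+1)}dz=\frac{d_N}{d_{N+1}}P_{N+1}=\frac1m\Big(1+\sum_{i=1}^N\tau_i\Big)(P_N\otimes1).
\]
Multiply by an operator $A$ on the last factor and take the trace over that factor. This shows that $F(z)=\langle z,Az\rangle$ has $T(F)=(\Tr A+\sum_iA(i))/m$. Take for $A$ left multiplication by $a$, whose trace is $k\tr a$.

\medskip\noindent\emph{Proof of (b).} Let $\mathcal P$ be the space of polynomials in $z,\bar z$ with $u(e^{i\theta}z)=e^{-iN\theta}u(z)$. Let $H_q\subset\mathcal P$ consist of the harmonic ones of degree $q$ in $z$ and $N+q$ in $\bar z$. Each $u\in\mathcal P$ is a finite sum of terms $|z|^{2i}h$ with $h$ in some $H_q$, and the $H_q$ are mutually orthogonal in $L^2(\Sigma)$ \cite[Ch.~12]{Rud}. Write $u_q$ for the component of $u|_\Sigma$ in $H_q$.

For $z\in\Sigma$, let $D^ju(z)$ be the $j$-linear form of holomorphic derivatives of order $j$ of $u$, restricted to $z^\perp$. Such forms carry the Hilbert--Schmidt inner product.

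\begin{lemma}\label{lem:sphere}
Let $\ell_q=q(m+q-1)$ and $\lambda_j(q)=\prod_{i=0}^{j-1}(\ell_q-\ell_i)$. For $u,v\in\mathcal P$,
\[
\int_\Sigma\langle D^ju,D^jv\rangle\,dz=\sum_{q\geq0}\lambda_j(q)\langle u_q,v_q\rangle.
\]
\end{lemma}
\noindent The proof is in Appendix \ref{app:sphere}.

Note that $\ell_1\cdots\ell_j=j!\,(m)_j$. Induction on $J$ gives
\[
\sum_{j=0}^{J-1}\frac{(-1)^j\lambda_j(q)}{j!\,(m)_j}=\prod_{i=1}^{J-1}\Big(1-\frac{\ell_q}{\ell_i}\Big).
\]
The product is $1$ for $q=0$ and $0$ for $1\le q<J$. For $q\ge J$ we have $\ell_q\ge\ell_J$, so its modulus is at most $\lambda_J(q)/(\ell_1\cdots\ell_J)$. Therefore, for all $q$,
\begin{equation}\label{newton}
\Big|\delta_{q0}-\sum_{j=0}^{J-1}\frac{(-1)^j\lambda_j(q)}{j!\,(m)_j}\Big|\le\frac{\lambda_J(q)}{J!\,(m)_J}.
\end{equation}

The map that sends $\xi$ to the function $d_N^{1/2}\langle z^{\otimes N},\xi\rangle$ identifies $A_N$ unitarily with $H_0$. Under this identification $T(F)$ is the compression to $H_0$ of multiplication by $F$. Let $f,g$ be polynomials, $F(z)=f(zz^*)$ and $G(z)=g(zz^*)$. For unit vectors $\phi,\psi\in H_0$ put $u=\bar F\phi$ and $v=G\psi$. Then
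\[
\langle\phi,T(F)T(G)\psi\rangle=\langle u_0,v_0\rangle.
\]
Since $\phi$ and $\psi$ are antiholomorphic, $D^ju=(D^j\bar F)\phi$ and $D^jv=(D^jG)\psi$.

The function $x_r=\langle z,b_rz\rangle$ has vanishing second holomorphic derivatives. On $z^\perp$ its first holomorphic derivative is $\langle w_r,\cdot\rangle$, where $w_r=(b_r-x_r)z\in z^\perp$. Moreover $\langle w_s,w_r\rangle=\Gamma_{rs}(zz^*)$. The chain rule now gives
\[
\langle D^j\bar F,D^jG\rangle=C_j(f,g)(zz^*),\qquad |D^j\bar F|\le|f|_j,\qquad|D^jG|\le|g|_j.
\]
Thus $\int\langle D^ju,D^jv\rangle\,dz=\langle\phi,\mathsf L_{Q_N(C_j(f,g))}\psi\rangle$. By Lemma \ref{lem:sphere}, \eqref{newton} and the Cauchy--Schwarz inequality, the matrix element between $\phi$ and $\psi$ of the difference in \eqref{expansion} is bounded by
\[
\frac1{J!\,(m)_J}\sum_q\lambda_J(q)\|u_q\|\,\|v_q\|\le\frac{\|D^Ju\|_{L^2}\|D^Jv\|_{L^2}}{J!\,(m)_J}\le\frac{|f|_J|g|_J}{J!\,(m)_J}.
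\]
This proves (b) for polynomials. The general case follows by approximation in $C^J$.

\medskip\noindent\emph{Proof of (c) and of the remaining claims.} Apply \eqref{expansion} with $J=2$ to $(f,g)$ and to $(g,f)$, and use \eqref{C1}:
\begin{equation}\label{shifted}
\big\|im[Q_N(f),Q_N(g)]-Q_N(\{f,g\})\big\|\le\frac{|f|_2|g|_2}{m+1}.
\end{equation}
Multiplying by $N/m=1-k^2/m$ gives \eqref{rate}.

For $f,g\in C^1(X_k)$, the case $J=1$ of \eqref{expansion} and \eqref{C1} give $\|E_N(f,g)\|\le4|f|_1|g|_1$ for all $N$. Polynomials are dense in $C^1(X_k)$, so \eqref{DGR} extends to such $f,g$. Finally, (a) and the case $J=1$ give
\begin{equation}\label{compare}
Q_N(\hat a_1\cdots\hat a_r)=a_1^{(N)}\cdots a_r^{(N)}+O(1/N).
\end{equation}
Hence $Q_N(f)\cto f$ for polynomials, and so for all continuous $f$. \qed

\begin{remark}\label{rem:compare}
The maps of \cite{LMV} send $x_{s_1}\cdots x_{s_r}$ to the average of $b_{s_1}(i_1)\cdots b_{s_r}(i_r)$ over distinct sites $i_1,\dots,i_r$. They therefore also satisfy \eqref{compare}, and on each polynomial they differ from \eqref{Q} by $O(1/N)$.
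\end{remark}

\section{Optimality}\label{sec:optimal}
For $0\le a\le1$, Theorem \ref{thm:matrix}(a) gives
\begin{equation}\label{bias}
\|Q_N(\hat a)-a^{(N)}\|\le\frac{k^2}{N+k^2}.
\end{equation}
We now show that positivity forces errors of the sizes found in \eqref{rate} and \eqref{bias}. No equivariance is assumed.

\begin{theorem}\label{thm:optimal}
Let $k\ge2$.
\begin{itemize}
\item[\bf(a)] If $(Q_N')$ is a positive strict deformation quantization of $X_k$, with DGR errors $E_N'$, then
\[
\liminf_{N\to\infty}\ N\max_{r,s}\|E'_N(x_r,x_s)\|>0.
\]
\item[\bf(b)] For every $N$ and every positive unital linear map $Q':C(X_k)\to M_k(\C)^{\otimes N}$ there is a projection $p\in M_k(\C)$ with
\[
\|Q'(\hat p)-p^{(N)}\|\ge\frac29\,\frac{k^2}{N+k^2}.
\]
\end{itemize}
\end{theorem}

For the non-positive maps of \cite{LMV}, both quantities vanish. On symplectic manifolds, Charles and Polterovich \cite{CP} bound the DGR error from below in terms of an assumed rate for $\|Q_N(f)\|\to\|f\|_\infty$; part (a) assumes no such rate. Part (b) is an operator-norm counterpart of the fact that tomography needs on the order of $k^2$ copies \cite{HHJWY}.

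Part (a) rests on a stability lemma. The underlying statement for groups goes back to Grove, Karcher and Ruh \cite{GKR} and Kazhdan \cite{Kaz}. Stability for Lie algebras was applied to quantization by Ioos, Kazhdan and Polterovich \cite{IKP}.

\begin{lemma}\label{lem:stable}
There are $C,\delta_0>0$, depending only on $k$, with the following property. Let $\mathcal H$ be a finite-dimensional Hilbert space and $L:M_k(\C)\to B(\mathcal H)$ a $*$-preserving linear map with $L(1)$ scalar. Suppose that, for some $\delta\le\delta_0$ and all $a,b$,
\[
\|[L(a),L(b)]-L([a,b])\|\le\delta\|a\|\|b\|.
\]
Then there is a $*$-preserving Lie algebra representation $K$ of $M_k(\C)$ on $\mathcal H$ with $K(1)=L(1)$ and $\|e^{iL(a)}-e^{iK(a)}\|\le C\delta$ for all hermitian $a$ with $\|a\|\le1$.
\end{lemma}
\noindent The proof is in Appendix \ref{app:stable}.

\subsection{Proof of Theorem \ref{thm:optimal}(a)}
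Suppose the lower limit is $0$, and pass to a subsequence that attains it. The space $\mathcal H=\mathrm{Sym}^N(\C^k)$ is invariant under $A_N$. On it put $L(a)=NQ_N'(\hat a)$ and $L_0(a)=Na^{(N)}$. Then $L(a)-L_0(a)=o(N)$ by (B2). Also
\[
[L(a),L(b)]-L([a,b])=-iNE_N'(\hat a,\hat b)|_{\mathcal H},
\]
so Lemma \ref{lem:stable} applies with $\delta\to0$. We shall identify the resulting representation $K$ and then contradict positivity.

\medskip\noindent\emph{Comparison of $K$ and $L$.} Let $a$ be hermitian with $\|a\|\le1$. If $v$ is a unit eigenvector of $K(a)$ with eigenvalue $\mu$, then $\|(e^{it(L(a)-\mu)}-1)v\|\le C\delta$ for $|t|\le1$. Averaging $\langle v,e^{it(L(a)-\mu)}v\rangle$ over $t\in[-1,1]$, we find an eigenvalue $\ell$ of $L(a)$ with $\sin(\ell-\mu)/(\ell-\mu)\ge1-C\delta$. Hence
\begin{equation}\label{spec}
\text{every eigenvalue of $K(a)$ lies within $o(1)$ of an eigenvalue of $L(a)$.}
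\end{equation}
In particular $K(a)/N$ and $L(a)/N$ have spectrum in $[-2,2]$ for large $N$. We have $\|e^{iL(a)/N}-e^{iK(a)/N}\|\to0$, and the logarithm is continuous on the arc $\{e^{it}:|t|\le2\}$. Therefore $K(a)-L(a)=o(N)$, and so $K(a)-L_0(a)=o(N)$.

\medskip\noindent\emph{Identification of $K$.} Let $e_{ij}$ be the matrix units. Let $\mu_1\ge\dots\ge\mu_k$ be the highest weight of an irreducible component of $K$. These are real numbers with integer differences and sum $N$, and $\mu_i\ge-o(1)$ by \eqref{spec} applied to $e_{ii}$. The Casimir element $\sum_{i,j}K(e_{ij})K(e_{ji})$ acts on the component as $\sum_i\mu_i(\mu_i+k+1-2i)$. For $L_0$ its value is $N(N+k-1)$. Thus $\sum_i\mu_i^2=N^2+o(N^2)$. It follows that $\mu_1=N+o(N)$ and $\mu_i=o(N)$ for $i\ge2$, uniformly over the components.

By Weyl's formula \cite{FH}, the component has dimension
\[
\Delta\prod_{j=2}^k\frac{\mu_1-\mu_j+j-1}{j-1}=(1+o(1))\,\Delta\dim\mathcal H,\qquad \Delta=\prod_{2\le i<j\le k}\frac{\mu_i-\mu_j+j-i}{j-i}.
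\]
Here $\Delta$ is a positive integer, and it equals $1$ only if $\mu_2=\dots=\mu_k$. So for large $N$ the representation $K$ is irreducible, $\mu_2=\dots=\mu_k$, and
\[
\binom{\mu_1-\mu_2+k-1}{k-1}=\dim\mathcal H=\binom{N+k-1}{k-1}.
\]
This forces $\mu=(N,0,\dots,0)$. By \eqref{spec}, $L(e_{11})$ has an eigenvalue $\ell=N+o(1)$.

\medskip\noindent\emph{The contradiction.} Density matrices satisfy $\rho^2\le\rho$, so $|\hat e_{12}|^2+\hat e_{11}^2\le\hat e_{11}$. The Schwarz inequality for the completely positive map $Q_N'$ gives
\[
L(e_{12})L(e_{21})\le NL(e_{11})-L(e_{11})^2.
\]
On the other hand $L(e_{21})L(e_{12})\ge0$ and $L(e_{11})+L(e_{22})\le N$, so
\[
L(e_{12})L(e_{21})\ge[L(e_{12}),L(e_{21})]\ge L(e_{11})-L(e_{22})-\delta\ge2L(e_{11})-N-\delta.
\]
In an eigenvector for $\ell$ these inequalities give $2\ell-N-\delta\le\ell(N-\ell)$. The left side is $N+o(1)$ and the right side is $o(N)$, which is impossible. \qed

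\subsection{Proof of Theorem \ref{thm:optimal}(b)}
Let $r=\lfloor k/2\rfloor$, and let $dp$ be the invariant probability measure on the projections of rank $r$. For a partition $\mu$ of $n$ with at most $k$ rows, let $\Pi_\mu$ be the Schur--Weyl projection in $(\C^k)^{\otimes n}$. The operator $\int p^{\otimes n}dp$ commutes with $U(k)$ and with permutations, so it is scalar on the range of each $\Pi_\mu$. Taking traces and using the hook-content formula \cite{FH}, we get
\[
\int p^{\otimes n}dp=\sum_\mu c_\mu\Pi_\mu,\qquad c_\mu=\frac{s_\mu(1^r)}{s_\mu(1^k)}=\prod_{(i,j)\in\mu}\frac{r+j-i}{k+j-i},
\]
where $s_\mu$ is the Schur polynomial.

Choose a partition $\lambda$ of $N$ with at most $r$ rows and $\lambda_1=\lceil N/r\rceil$. Then $c_\lambda>0$. By Pieri's rule, $\Pi_\lambda\otimes1$ meets only those $\Pi_\mu$ for which $\mu$ is $\lambda$ with one box $(i,j)$ added. This box has $-r\le j-i\le\lambda_1$, so
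\begin{equation}\label{pieri}
(\Pi_\lambda\otimes1)\int p^{\otimes(N+1)}dp\le c_\lambda\,\frac{r+\lambda_1}{k+\lambda_1}\,\Pi_\lambda\otimes1.
\end{equation}
The density matrix $\rho_p=p^{\otimes N}\Pi_\lambda/(c_\lambda\tr\Pi_\lambda)$ satisfies $\tr(\rho_p\,p^{(N)})=1$. Write $Q'(f)=\int f(\rho)\,\mathsf M(d\rho)$ with a normalized positive operator-valued measure $\mathsf M$. Pairing \eqref{pieri} with the positive operator $\int\mathsf M(d\rho)\otimes\rho$, whose partial trace over the last factor is $1$, gives
\[
\int\tr\big(\rho_p\,Q'(\hat p)\big)\,dp\le\frac{r+\lambda_1}{k+\lambda_1}.
\]
Hence some $p$ satisfies
\[
\|Q'(\hat p)-p^{(N)}\|\ge\frac{k-r}{k+\lambda_1}\ge\frac{r(k-r)}{N+r(k+1)}.
\]
Finally, $r(k-r)\ge2k^2/9$ and $r(k+1)\le k^2$. \qed

\section{Positive quantization of $S(B)$}\label{sec:general}
Theorem \ref{thm:optimal}(b) shows that no positive maps approximate the averages uniformly in the dimension. In the separable case this obstacle can be avoided by resolving more and more observables as $N$ grows. For von Neumann algebras it generally cannot.

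\subsection{Separable algebras}
\begin{theorem}\label{thm:separable}
The state space of every separable unital $C^*$-algebra $B$ has a positive strict deformation quantization. More precisely, assume one of the following:
\begin{itemize}
\item[\bf(i)] $V\subset B^h$ is any real subspace of at most countable dimension;
\item[\bf(ii)] $V=B^h$, and there are positive unital finite-rank maps $\theta_n:B\to B$ with $\theta_na\to a$ for all $a\in B$ (as is the case if $B$ is nuclear).
\end{itemize}
Then there are positive unital maps $Q_N:C(S(B))\to A_N$ such that $Q_N(f)\cto f$ for all $f\in C(S(B))$, and \eqref{DGR} holds for all $f,g\in C^1_V$.
\end{theorem}

\begin{proof}
The first assertion follows from case (i). Take for $V$ the real Lie algebra generated under $i[\cdot,\cdot]$ by a countable dense subset of $B^h$, and put $\tilde A_0=C^\infty_V$. For the second assertion we may assume $B\ne\C$. We construct positive finite-rank approximations of the identity of $C(S(B))$ with polynomial values, and compose them with the maps $W_N$ of Lemma \ref{lem:W}.

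\medskip\noindent\emph{Step 1: finite-dimensional data.} In case (i), enlarge $V$ so that it is dense in $B^h$, and write it as an increasing union of finite-dimensional spaces $V_n\ni1$. In case (ii), put $V_n=\theta_n(B^h)$. Discarding finitely many terms, we may assume $V_n\neq\R1$. Let $\pi_n(\om)=\om|_{V_n}$ and $K_n=\pi_n(S(B))$. We regard $K_n$ as a compact convex body in its affine hull $\R^{\nu_n}$.

Define a Borel map $s_n:K_n\to S(B)$ as follows. In case (i) it is a Borel right inverse of $\pi_n$; one exists because $\pi_n$ is a continuous surjection between compact metrizable spaces. In this case we also set $\theta_n=\mathrm{id}$. In case (ii), $s_n(y)=y\circ\theta_n$. In both cases, for each $a\in V$ we have $\theta_na\to a$ and, for all large $n$,
\begin{equation}\label{sn}
\theta_na\in V_n,\qquad s_n(y)(a)=y(\theta_na)\quad(y\in K_n).
\end{equation}

\noindent\emph{Step 2: smoothing.} Let $\kappa_n$ be a smooth probability density supported in the interior of $K_n$, and put
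\[
T_nf(\om)=\int_{K_n}f\Big(s_n\big((1-\tfrac1n)\pi_n(\om)+\tfrac1ny\big)\Big)\,\kappa_n(y)\,dy.
\]
Let $f\in C^1_V$ be as in \eqref{cyl}. By \eqref{sn}, for large $n$ the function $T_nf(\om)$ is the $\kappa_n$-average of $F$ at the points with coordinates
\[
(1-\tfrac1n)\,\om(\theta_na_i)+\tfrac1n\,y(\theta_na_i),\qquad i=1,\dots,r.
\]
These converge to $\om(a_i)$ uniformly in $\om$ and $y$, and $\theta_na_i\to a_i$. Hence $T_nf\to f$ and $\nabla T_nf\to\nabla f$ uniformly on $S(B)$.

\medskip\noindent\emph{Step 3: a polynomial kernel.} A change of variables gives
\[
T_nf(\om)=\int_{K_n}f(s_n(y))\,t_n(\pi_n(\om),y)\,dy,\qquad t_n(x,y)=n^{\nu_n}\kappa_n(ny-(n-1)x).
\]
The kernel $t_n$ is smooth and nonnegative, and $\int_{K_n}t_n(x,y)\,dy=1$ for $x\in K_n$. It can be approximated in $C^1(K_n\times K_n)$ by polynomials that are strictly positive there and have the same normalization. Indeed, approximate $(1-\eta)t_n+\eta/|K_n|$, for small $\eta>0$, closely by a real polynomial $p$, and then add $(1-\int_{K_n}p(x,y')\,dy')/|K_n|$.

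Choose such a polynomial $p_n$, and write $p_{n,y}=p_n(\pi_n(\cdot),y)$, which is a polynomial on $S(B)$. Put
\[
P_nf=\int_{K_n}f(s_n(y))\,p_{n,y}\,dy.
\]
We take $p_n$ so close to $t_n$ that $P_nf-T_nf$ and its gradient are bounded by $\|f\|_\infty/n$ for all continuous $f$. The $P_n$ are positive and unital, and $C^1_V$ is dense. So Step 2 and \eqref{bracket} give
\begin{equation}\label{Pn}
P_nf\to f\quad(f\in C(S(B))),\qquad\{P_nf,P_ng\}\to\{f,g\}\quad(f,g\in C^1_V),
\end{equation}
both uniformly.

\medskip\noindent\emph{Step 4: quantization.} Let $h_1,h_2,\dots$ be polynomials that are dense in $C(S(B))$. Let $R_n$ be the span of $1,h_1,\dots,h_n$, the $p_{n,y}$, and the brackets $\{p_{n,y},p_{n,y'}\}$. This is a finite-dimensional space of polynomials, and it contains the range of $P_n$. Choose $c_n,c_n'$ with $0<c_n<p_{n,y}<c_n'$ for all $y$, and choose $\epsilon_n\in(0,1)$ with $(1+\epsilon_n)(c_n'-c_n)\le c_n'$.

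Let $E^W_N$ be the DGR error of $W_N$. By Lemma \ref{lem:W}, (B2) and finite-dimensionality, there are $N_1<N_2<\cdots$ such that for $N\ge N_n$ and $h,h'\in R_n$,
\begin{equation}\label{Nn}
\|W_N(h)\|\le(1+\epsilon_n)\|h\|_\infty,\qquad\|E_N^W(h,h')\|\le\tfrac1n\|h\|_\infty\|h'\|_\infty.
\end{equation}
The first inequality, applied to $c_n'-p_{n,y}$, gives $\|c_n'-W_N(p_{n,y})\|\le c_n'$. Thus $W_N(p_{n,y})\ge0$. For $N_n\le N<N_{n+1}$ define
\[
Q_N(f)=W_N(P_nf)=\int_{K_n}f(s_n(y))\,W_N(p_{n,y})\,dy.
\]
For $N<N_1$ put $Q_N(f)=f(\om_0)1$ with any fixed state $\om_0$. These maps are positive and unital.

For fixed $j$ and $n\ge j$ we have $\|Q_N(h_j)-W_N(h_j)\|\le2\|P_nh_j-h_j\|_\infty$, which tends to $0$. Hence $Q_N(h_j)\cto h_j$, and so $Q_N(f)\cto f$ for all continuous $f$. For $f,g\in C^1_V$,
\[
E_N(f,g)=E_N^W(P_nf,P_ng)+W_N\big(\{P_nf,P_ng\}-P_n\{f,g\}\big).
\]
Both terms tend to $0$ by \eqref{Pn} and \eqref{Nn}.
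\end{proof}

\begin{remark}
Case (i) is all that Definition \ref{def} requires. We do not know whether one can take $V=B^h$ for every separable $B$, without the approximation property in (ii).
\end{remark}

\subsection{Von Neumann algebras}
We use Rosenthal's lemma \cite[Lemma I.4.1]{DU} in the following form. If $\mu_1,\mu_2,\dots$ are uniformly bounded, positive, finitely additive measures on the subsets of $\N$ and $\epsilon>0$, then there is an infinite set $J\subset\N$ with $\mu_N(J\setminus\{N\})<\epsilon$ for all $N\in J$.

\begin{theorem}\label{thm:vN}
Let $B$ be a von Neumann algebra. Then $S(B)$ has a positive strict deformation quantization if and only if $B$ is the direct sum of a commutative algebra and a finite-dimensional algebra. Otherwise, for every sequence of positive unital maps $Q_N:C(S(B))\to B^{\otimes N}$ there is $a\in B^h$ with $\|a\|=1$ and
\begin{equation}\label{fail}
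\limsup_{N\to\infty}\|Q_N(\hat a)-a^{(N)}\|\ge\tfrac13.
\end{equation}
\end{theorem}

\begin{proof}
Suppose that $B\subset B(\mathcal H)$ is not such a direct sum. We prove \eqref{fail}, which by (B2) excludes $Q_N(\hat a)\cto\hat a$.

\medskip\noindent\emph{Infinitely many copies of $M_2(\C)$.} After removing the largest commutative central summand, an infinite-dimensional algebra remains. If its center is infinite-dimensional, choose infinitely many nonzero orthogonal central projections in it. If not, it has an infinite-dimensional factor as a summand; choose infinitely many nonzero orthogonal projections there and add them in pairs. In either case we obtain orthogonal projections whose corners are noncommutative. Every noncommutative von Neumann algebra contains a copy of $M_2(\C)$. Thus there are injective $*$-homomorphisms $\iota_i:M_2(\C)\to B$, $i\in\N$, with mutually orthogonal projections $p_i=\iota_i(1)$. Choose isometries $v_i:\C^2\to p_i\mathcal H$ with $\iota_i(b)v_i=v_ib$.

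Partition $\N$ into sets $I_N$ with $|I_N|=N$, and label the $N$ sites by $I_N$. Put
\[
v^N=\bigotimes_{i\in I_N}v_i,\qquad R_N(f)=(v^N)^*Q_N(f)\,v^N\in M_2(\C)^{\otimes N}.
\]
The maps $R_N$ are positive and unital. Let $\tau$ be the normalized trace. For $J\subset\N$ let $p_J=\sum_{N\in J}\sum_{i\in I_N}p_i$. Rosenthal's lemma, applied to the measures $J\mapsto\tau(R_N(\hat p_J))$, gives an infinite set $J$ with
\begin{equation}\label{ros}
\tau\big(R_N(\hat p_{J\setminus\{N\}})\big)<\tfrac13\qquad(N\in J).
\end{equation}

\noindent\emph{Random directions.} For $s=(s_i)_{i\in I_N}$ with $s_i\in\{\pm\sigma_1,\pm\sigma_2,\pm\sigma_3\}$, put
\[
a_s=\sum_{i\in I_N}\iota_i(s_i),\qquad\rho_s=\bigotimes_{i\in I_N}\frac{1+s_i}2.
\]
Let $\mathbb E$ be the uniform average over $s$. Then $\mathbb E\tr(\rho_s\,\cdot)=\tau$. Writing $R_N(f)=\int f\,d\mathsf M$ with a positive operator-valued measure $\mathsf M$, we also have
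\[
\mathbb E\tr\big(\rho_sR_N(\hat a_s)\big)=\frac13\int\tau\big(G(\om)\,\mathsf M(d\om)\big),\qquad G(\om)=\sum_{i\in I_N}\sum_{\alpha=1}^3\om(\iota_i(\sigma_\alpha))\,\sigma_\alpha(i).
\]
The inner sum has norm at most $\om(p_i)$, because $\om\circ\iota_i$ is a positive functional on $M_2(\C)$ of that mass. Hence $G(\om)\le1$, and the average is at most $1/3$. Together with \eqref{ros}, this shows that for each $N\in J$ there is $s=s(N)$ with
\[
\tr\Big(\rho_{s(N)}\,R_N\big(\hat a_{s(N)}+\hat p_{J\setminus\{N\}}\big)\Big)<\tfrac23.
\]
Let $a=\sum_{N\in J}a_{s(N)}$, a strongly convergent sum of norm $1$. For $N\in J$ we have $a\le a_{s(N)}+p_{J\setminus\{N\}}$. So the state $\tr(\rho_{s(N)}(v^N)^*(\cdot)\,v^N)$ takes a value below $2/3$ on $Q_N(\hat a)$. It takes the value $1$ on $a^{(N)}$, because $v_i^*av_i=s_i$ for $i\in I_N$. This proves \eqref{fail}.

\medskip\noindent\emph{The converse.} Let $B=C(Y)\oplus F$ with $\dim F<\infty$. If one summand is absent, the corresponding terms below are omitted. Theorem \ref{thm:separable} gives a positive quantization $(Q^F_n)$ of $S(F)$, with errors $E^F_n$ that tend to $0$ on all polynomials. We have
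\[
B^{\otimes N}=\bigoplus_{\Lambda\subset\{1,\dots,N\}}C\big(Y^{\Lambda^c},F^{\otimes\Lambda}\big).
\]
On the summand $\Lambda$, with $n=|\Lambda|$, define
\[
Q_N(f)(y)=Q_n^F\Big(\sigma\mapsto f\Big(\frac1N\sum_{i\notin\Lambda}\delta_{y_i}+\frac nN\sigma\Big)\Big),
\]
where for $n=0$ we take the value of $f$ at the empirical measure. This is a positive unital map into $A_N$.

The polynomials are spanned by products $uv$, where $u$ is a monomial in functions $\hat c$ with $c\in C(Y)$, and $v=\hat a_1\cdots\hat a_r$ with $a_i\in F$ and $r\ge0$. Let $u_N$ be the corresponding monomial in the central elements $c^{(N)}$. For $r=0$ we have $Q_N(u)=u_N$, and $E_N(u,\cdot)=0$. For $r,r'\ge1$, on the summand $\Lambda$,
\begin{align*}
Q_N(uv)-u_Na_1^{(N)}\cdots a_r^{(N)}&=u_N\,(n/N)^r\big(Q_n^F(v)-a_1^{(n)}\cdots a_r^{(n)}\big),\\
E_N(uv,u'v')&=u_Nu_N'\,(n/N)^{r+r'-1}E_n^F(v,v').
\end{align*}
Both left sides vanish when $n=0$. Since $\max_{n\le N}(n/N)\eta_n\to0$ whenever $0\le\eta_n\to0$, both tend to $0$ in norm. Thus $(Q_N)$ is a positive strict deformation quantization on the polynomials.
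\end{proof}

\section{Application to the Curie--Weiss model}\label{sec:CW}
Let $k=2$, and identify $X_2$ with the unit ball through $(x,y,z)=(\hat\sigma_1,\hat\sigma_2,\hat\sigma_3)$. For a transverse field $0<\beta<1$, the quantum and classical Hamiltonians are
\[
h_N=-\tfrac12\big(\sigma_3^{(N)}\big)^2-\beta\sigma_1^{(N)},\qquad h_0=-\tfrac12z^2-\beta x.
\]
The minima of $h_0$ are $\mathbf x_\pm=(\beta,0,\pm z_0)$, where $z_0=\sqrt{1-\beta^2}$. By the Perron--Frobenius theorem, $h_N$ has a unit ground state vector $\Psi_N$ that is unique up to a phase.

Its classical limit was obtained in \cite[Theorem 4.1]{LMV} for polynomials, using numerical input. An analytic treatment based on the boundary sphere is in \cite{vdV}. With the positive maps \eqref{Q}, a short argument gives the limit together with a rate.

\begin{corollary}
There is a constant $C_\beta$ such that, for all $N$ and all Lipschitz functions $f$ on $X_2$,
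\[
\Big|\langle\Psi_N,Q_N(f)\Psi_N\rangle-\tfrac12\big(f(\mathbf x_+)+f(\mathbf x_-)\big)\Big|\le\frac{C_\beta\operatorname{Lip}(f)}{\sqrt N}.
\]
\end{corollary}
\begin{proof}
By positivity, $\langle\Psi_N,Q_N(f)\Psi_N\rangle=\int f\,d\mu_N$ for a probability measure $\mu_N$. By \eqref{compare}, $h_N=Q_N(h_0)+O(1/N)$. The product state defined by $\mathbf x_+$ has energy at most $\min h_0$. Hence $\int(h_0-\min h_0)\,d\mu_N=O(1/N)$.

Put $w=1-x^2-z^2$, so that $y^2\le w\le1$. Then
\[
2(h_0-\min h_0)=(x-\beta)^2+w,\qquad z_0\big||z|-z_0\big|\le|z^2-z_0^2|\le w+2|x-\beta|.
\]
So the squared distance to $\{\mathbf x_+,\mathbf x_-\}$ is at most a constant times $h_0-\min h_0$. The $\mu_N$-mean of this distance is therefore $O(N^{-1/2})$.

The ground state is invariant under conjugation by $\sigma_1^{\otimes N}$. By equivariance, $\mu_N$ is invariant under $(x,y,z)\mapsto(x,-y,-z)$. We may therefore replace $f$ by its average under this symmetry. That average has Lipschitz constant at most $\operatorname{Lip}(f)$ and equals $\frac12(f(\mathbf x_+)+f(\mathbf x_-))$ at both minima, which proves the claim.
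\end{proof}

By Remark \ref{rem:compare}, the same rate holds for the maps of \cite{LMV} on each polynomial.

\appendix
\section{Proofs of the technical lemmas}
\subsection{Proof of Lemma \ref{lem:sphere}}\label{app:sphere}
The second holomorphic derivatives of $|z|^2$ vanish, and its first holomorphic derivative vanishes on $z^\perp$. So $D^j(|z|^2u)=D^ju$ on $\Sigma$, and we may assume $u\in H_q$ and $v\in H_{q'}$. Write $\partial^ru$ for the full tensor of holomorphic derivatives of order $r$, and $\ff tr=t(t-1)\cdots(t-r+1)$. Unmarked norms are those of $L^2(\Sigma)$.

Let $d\gamma=\pi^{-d}e^{-|z|^2}d^{2d}z$. Integration by parts, harmonicity and Euler's identity give
\[
\sum_l\int|\partial_lu|^2d\gamma=\sum_l\int\bar u\,(z_l-\bar\partial_l)\partial_lu\,d\gamma=q\int|u|^2d\gamma.
\]
For a homogeneous polynomial of total degree $n$, the squared norm in $L^2(\gamma)$ is $(d)_n$ times the squared norm on $\Sigma$. Hence $\|\partial u\|^2=q\nu\|u\|^2$, where $\nu=m+2q-1$. Each $\partial_lu$ is again harmonic, with $q$ and $\nu$ lowered by one, so
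\begin{equation}\label{full}
\|\partial^ru\|^2=\ff qr\,\ff\nu r\,\|u\|^2.
\end{equation}

If $j>q$, then $D^ju=0$ and $\lambda_j(q)=0$, and likewise for $q'$. So let $j\le q,q'$. By Euler's identity, inserting $z$ into $i$ slots of $\partial^ju$ gives $(q-j+1)_i\,\partial^{j-i}u$. Expand the projection onto $z^\perp$ in each slot as the identity minus the projection onto $z$. This gives
\[
\int_\Sigma\langle D^ju,D^jv\rangle\,dz=\sum_{i=0}^j(-1)^i\binom ji(q-j+1)_i\,(q'-j+1)_i\,\langle\partial^{j-i}u,\partial^{j-i}v\rangle.
\]
For $q\ne q'$ each term vanishes, since it pairs homogeneous harmonic polynomials of different degrees.

For $q=q'$ it suffices, by polarization, to take $v=u$. We have $(q-j+1)_i\,\ff q{j-i}=\ff qj$ and $(-1)^i(q-j+1)_i=\ff{(j-1-q)}i$. So \eqref{full} and the Chu--Vandermonde identity give
\[
\|D^ju\|^2=\ff qj\sum_{i=0}^j\binom ji\ff{(j-1-q)}i\,\ff\nu{j-i}\,\|u\|^2=\ff qj\,\ff{(m+q+j-2)}j\,\|u\|^2.
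\]
The coefficient equals $\prod_{i<j}(q-i)(m+q+i-1)=\prod_{i<j}(\ell_q-\ell_i)$. \qed

\subsection{Proof of Lemma \ref{lem:stable}}\label{app:stable}
Let $G=SU(k)$. Constants $C$ depend only on $k$ and may change from line to line.

\medskip\noindent\emph{An approximate representation of $G$.} For a piecewise smooth path $\gamma:[0,1]\to G$, solve $U'=U\,L(\gamma^{-1}\gamma')$ with $U(0)=1$, and put $U_\gamma=U(1)$. This unitary is unchanged by left translation of $\gamma$ and is multiplicative under concatenation. For $\gamma(t)=e^{ita}$ it equals $e^{iL(a)}$.

Given a homotopy $\gamma_s(t)$ with fixed endpoints, put $X=\gamma^{-1}\partial_t\gamma$ and $Y=\gamma^{-1}\partial_s\gamma$. Then $\partial_sX-\partial_tY=[X,Y]$, and therefore
\[
\partial_t\big((\partial_sU)U^{-1}-UL(Y)U^{-1}\big)=U\big(L([X,Y])-[L(X),L(Y)]\big)U^{-1}.
\]
Since $Y=0$ at $t=0,1$, integration gives
\begin{equation}\label{hol}
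\|U_{\gamma_1}-U_{\gamma_0}\|\le\delta\iint\|X\|\,\|Y\|\,dt\,ds.
\end{equation}
Fix a bound on the speed of loops based at $1$. By the Arzel\`a--Ascoli theorem, each such loop is uniformly close to one of finitely many fixed piecewise smooth loops. It is joined to that loop along short geodesics, with a bounded double integral in \eqref{hol}. The fixed loops are contractible because $G$ is simply connected. Thus $\|U_\gamma-1\|\le C\delta$ for all such loops.

Choose a bounded Borel map $g\mapsto a(g)$ into the traceless hermitian matrices with $e^{ia(g)}=g$, and put $u(g)=e^{iL(a(g))}$. Applying the last estimate to loops made of two or three one-parameter segments gives
\begin{equation}\label{almost}
\|u(g)u(h)-u(gh)\|\le C\delta,\qquad\|u(e^{ia})-e^{iL(a)}\|\le C\delta,
\end{equation}
for all $g,h\in G$ and all traceless hermitian $a$ with $\|a\|\le2$.

\medskip\noindent\emph{Correction to a representation.} Let $\lambda$ be the left regular representation on $L^2(G,\mathcal H)$. Define an isometry $V:\mathcal H\to L^2(G,\mathcal H)$ by $(Vw)(h)=u(h^{-1})w$. By \eqref{almost}, $\|\lambda(g)V-Vu(g)\|\le C\delta$. Hence the projection $p=VV^*$ is within $C\delta$ of its average $\int\lambda(g)p\lambda(g)^*dg$.

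For small $\delta$, the spectral projection $q$ of this average for $[\frac12,1]$ commutes with $\lambda$ and satisfies $\|q-p\|\le C\delta<1$. The polar part $V'$ of $qV$ is then an isometry of $\mathcal H$ onto the range of $q$, with $\|V'-V\|\le C\delta$. So $\pi(g)=V'^*\lambda(g)V'$ is a continuous unitary representation on $\mathcal H$, and $\|\pi(g)-u(g)\|\le C\delta$.

Let $K$ be the complexified derivative of $\pi$ on traceless matrices, and extend it by $K(1)=L(1)$. If $a$ is hermitian with $\|a\|\le1$, its traceless part has norm at most $2$. The second inequality in \eqref{almost} therefore gives the claim. \qed

\end{document}
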